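\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the optimal nonrelativistic rate]
{A short proof of the optimal rate in the nonrelativistic limit of
pseudo-relativistic ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states $u_c$ of the pseudo-relativistic equation
\[
\Big(\sqrt{-c^2\Delta+\tfrac{c^4}{4}}-\tfrac{c^2}{2}\Big)u+u=\cN(u),
\]
with a Hartree or an integer power nonlinearity. Choi, Hong and Seok showed
that, in every Sobolev norm, the distance from $u_c$ to the ground state
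$u_\infty$ of
\[
-\Delta u+u=\cN(u)
\]
is comparable to $1/c^2$. We give a short proof that treats both
nonlinearities together and covers all $c\geq1$. The upper bound, the lower
bound and the higher regularity all come from a single equation for
$u_c-u_\infty$, by one product estimate and a compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
The subject of this paper is the pseudo-relativistic equation
\begin{equation}\label{time}
i\hbar\partial_t\psi
=\big(\sqrt{-\hbar^2c^2\Delta+m^2c^4}-mc^2\big)\psi-\cN(\psi),
\qquad \psi:\R\times\R^n\to\mathbb{C},
\end{equation}
for particles of mass $m$, with $c$ the speed of light and $\hbar$ the reduced
Planck constant. We work in one of the two settings
\begin{align*}
&\text{(NLS)}&&\cN(\psi)=|\psi|^{p-2}\psi,
&&n\geq1,\quad p\in\big(2,\tfrac{2n}{n-1}\big)\cap\mathbb{N},\\
&\text{(NLH)}&&\cN(\psi)=\big(|x|^{-1}*|\psi|^2\big)\psi,
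&&n=3,\quad p:=4.
\end{align*}
Thus NLS means that either $n=1$ and $p\geq3$, or $n=2$ and $p=3$. The case
NLH is the mean-field model of a boson star \cite{LY}. As $c\to\infty$, the
kinetic energy in \eqref{time} tends formally to $-\frac{\hbar^2}{2m}\Delta$,
and one asks how fast standing waves follow this limit.

For a standing wave $\psi=e^{i\mu t/\hbar}u(x)$ with $\mu>0$, a rescaling
reduces the problem to $\hbar=\mu=1$ and $m=\frac12$. The profile then solves
\begin{equation}\label{rel}
P_c(D)u=\cN(u),
\end{equation}
where
\[
P_c(\xi)=1+T_c(\xi),\qquad
T_c(\xi)=\sqrt{c^2|\xi|^2+\tfrac{c^4}{4}}-\tfrac{c^2}{2},
\]
and the limit equation is
\begin{equation}\label{nonrel}
-\Delta u+u=\cN(u).
\end{equation}
A \emph{ground state} of \eqref{rel} is a nonzero solution in $H^{1/2}(\R^n)$
whose action
\[
I_c(u)=\frac12\int_{\R^n}\big(P_c(D)u\big)u\,dx-\frac1p\int_{\R^n}\cN(u)u\,dx
\]
is least among all nonzero solutions. From now on $c\geq1$, and $u_c$ is any
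positive radial ground state of \eqref{rel}. Equation \eqref{nonrel} has
exactly one positive radial solution in $H^1(\R^n)$, by Kwong \cite{Kw} for NLS
and by Lieb \cite{Lieb} for NLH (see also \cite[Lemma 9]{Le}). This solution is
its ground state, and we call it $u_\infty$.

Convergence without a rate was obtained by Choi and Seok \cite{CS} for NLS with
$n\geq2$. For NLH it goes back to Lenzmann \cite{Le}, who worked with
minimizers of prescribed mass; the present notion of ground state is treated in
\cite{CCW}.

\begin{thm}[$H^1$ convergence]\label{qual}
The ground states $u_c$, $c\geq1$, form a bounded subset of $H^1(\R^n)$, and
$u_c\to u_\infty$ in $H^1(\R^n)$ as $c\to\infty$.
\end{thm}

\begin{rem}
Choi, Hong and Seok \cite{CHS} quote this convergence as their starting point.
Appendix \ref{app} proves Theorem \ref{qual} in all cases, including $n=1$, so
that nothing about \eqref{rel} has to be quoted here.
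\end{rem}

\subsection{Statement of the main result}
Our purpose is to give a simpler proof of the main theorem of \cite{CHS}.

\begin{thm}[Optimal rate for NLS/NLH]\label{main}
Let $s\geq\frac12$. Then $u_c\in H^s(\R^n)$, and there are constants $A,B>0$,
depending only on $s$, $n$ and $p$, such that
\[
\frac{A}{c^2}\leq\|u_c-u_\infty\|_{H^s(\R^n)}\leq\frac{B}{c^2}
\qquad\text{for all }c\geq1.
\]
\end{thm}

\begin{rem}\mbox{~}
\begin{enumerate}
\item In \cite{CHS} the theorem is stated for $s\geq1$, and the lower bound is
derived for large $c$.
\item Besides classical inequalities and compactness theorems, we quote two
facts, both about the limit equation and both used in \cite{CHS} as well: the
uniqueness of $u_\infty$ and its non-degeneracy (Lemma \ref{nondeg}).
\end{enumerate}
\end{rem}

The proof in \cite{CHS} starts from multilinear estimates, which use Lorentz
spaces, the fractional Leibniz rule and a case distinction on $s$. These give
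uniform bounds for $u_c$ in all Sobolev spaces. The $H^1$ rate then comes from
the coercivity of the linearized operator on the orthogonal complement of
$u_\infty$, together with a separate estimate along $u_\infty$, and a second
iteration carries it to $H^s$. Later work inverts the linearized operator
instead. For power nonlinearities, \cite{CHS2} combines the Fredholm
alternative, a contraction and local uniqueness to obtain a rate in first order
Sobolev norms; see \cite{CHS3} for a related scheme. For NLH, Chen, Coti Zelati
and Wei \cite{CCW} obtain a full expansion in powers of $c^{-2}$. They use the
trilinear estimate of \cite{CHS}, prove convergence in every $H^s$ first, and
invert the linearized operator on every $H^s$.

The argument below needs no coercivity, no inverse of the linearized operator,
and no a priori bound on $u_c$ above $H^1$. The symbol satisfies the exact
relation $|\xi|^2=T_c+c^{-2}T_c^2$, so that
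\begin{equation}\label{key}
P_c(D)(u_c-u_\infty)=\cN(u_c)-\cN(u_\infty)+\frac{1}{c^2}\,T_c(D)^2u_\infty.
\end{equation}
The last term involves only the fixed smooth function $u_\infty$, and its size
is exactly $c^{-2}$. This gives the lower bound at once. If the upper bound
failed in $H^1$, that term would be negligible, and the normalized differences
would converge to a radial zero mode of the linearized operator. Finally,
$P_c(D)^{-1}$ gains one derivative while $\cN$ loses at most half of one, so a
single induction reaches every $H^s$.

The individual devices have precedents. The equation for the difference, the
bound $P_c\gtrsim\jp{\xi}$ and the bootstrap based on it appear in \cite{CHS}.
Squaring the kinetic operator is used for $H^1$ bounds in \cite{Le,CS}. Passing
to the limit in a normalized difference is a standard method for local
uniqueness, applied to boson stars by Guo and Zeng \cite{GZ}. The proof of the
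product estimate adapts the usual Fourier proof that $H^s$ is an algebra for
$s>n/2$, and the appendix follows Lieb's rearrangement method \cite{Lieb}.

\subsection{Organization of the paper}
Section \ref{sec-est} contains the estimates for the nonlinearity and for the
symbol. Section \ref{sec-rate} establishes the two-sided bound in $H^1$, and
Section \ref{sec-high} extends it to all orders. Theorem \ref{qual} is proved
in Appendix \ref{app}, using only Section \ref{sec-est}.

\medskip
\noindent\emph{Notation.} Function spaces are over $\R^n$, and $H^s_r$ is the
radial subspace of $H^s$ (the even functions if $n=1$). We put
$\jp{\xi}=(1+|\xi|^2)^{1/2}$ and $\|v\|_{H^s}=\|\jp{D}^sv\|_{L^2}$. Constants
implicit in $\lesssim$ and $O(\cdot)$ depend neither on $c$ nor on the choice
of $u_c$.

\section{Estimates for the nonlinearity and the symbol}\label{sec-est}

\subsection{A product estimate}
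Let $k=p-1\geq2$. For $u\geq0$ we have $\cN(u)=\cM(u,\dots,u)$, where the
$k$-linear map $\cM$ and an accompanying exponent $q$ are given by
\begin{align*}
&\cM(v_1,\dots,v_k)=v_1\cdots v_k,&&q=2k&&\text{(NLS)},\\
&\cM(v_1,v_2,v_3)=\big(|x|^{-1}*(v_1v_2)\big)v_3,&&q=\tfrac{18}{7}&&\text{(NLH)}.
\end{align*}
The pair $(n,q)$ is $(1,2k)$, $(2,4)$ or $(3,\frac{18}{7})$. In each case $q>2$
and $H^{1/2}\hookrightarrow L^q$.

\begin{prop}[Product estimate]\label{product}
For every $s\geq\frac12$,
\begin{align}
\|\cM(v_1,\dots,v_k)\|_{L^2}&\lesssim\prod_{j=1}^k\|v_j\|_{L^q},\label{ML2}\\
\|\cM(v_1,\dots,v_k)\|_{H^{s-1/2}}&\lesssim\prod_{j=1}^k\|v_j\|_{H^s}.\label{MHs}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{ML2} is H\"older's inequality, combined for NLH with the
Hardy--Littlewood--Sobolev inequality
$\||x|^{-1}*f\|_{L^9}\lesssim\|f\|_{L^{9/7}}$.

By density and \eqref{ML2}, it suffices to prove \eqref{MHs} when each
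$\hat v_j$ is bounded and compactly supported. The Fourier transform of
$\cM(v_1,\dots,v_k)$ at $\xi$ is
\[
\int_{\xi_1+\dots+\xi_k=\xi}\kappa\;\hat v_1(\xi_1)\cdots\hat v_k(\xi_k)\,
d\xi_1\cdots d\xi_{k-1},
\]
where $\kappa$ is a positive constant for NLS and a positive multiple of
$|\xi_1+\xi_2|^{-2}$ for NLH. Define $V_j$ by
$\hat V_j=\jp{\xi}^{s-1/2}|\hat v_j|$. Since $\kappa>0$ and
$\jp{\xi_1+\dots+\xi_k}\lesssim\jp{\xi_1}\cdots\jp{\xi_k}$, we have pointwise
\[
\jp{\xi}^{s-1/2}\,\big|\cM(v_1,\dots,v_k)^{\wedge}(\xi)\big|
\lesssim\cM(V_1,\dots,V_k)^{\wedge}(\xi).
\]
Now take $L^2$ norms, and use \eqref{ML2} and
$\|V_j\|_{L^q}\lesssim\|V_j\|_{H^{1/2}}=\|v_j\|_{H^s}$.
\end{proof}

We record two consequences, for $s\geq\frac12$. First, by multilinearity,
\begin{equation}\label{lip}
\|\cN(u)-\cN(v)\|_{H^{s-1/2}}\lesssim\|u-v\|_{H^s}
\quad\text{for $u,v\geq0$ in a bounded subset of $H^s$.}
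\end{equation}
Second,
$\|u_\infty\|_{H^{s+3/2}}=\|\cN(u_\infty)\|_{H^{s-1/2}}
\lesssim\|u_\infty\|_{H^s}^k$, so $u_\infty$ lies in every Sobolev space $H^s$.

\subsection{An identity for the symbol}

\begin{lem}[Properties of $P_c$]\label{symbol}
For $c\geq1$,
\begin{equation}\label{id}
T_c+c^{-2}T_c^2=|\xi|^2,
\end{equation}
\begin{equation}\label{bounds}
0\leq T_1\leq T_c\leq|\xi|^2,\qquad\jp{\xi}\leq P_c\leq\jp{\xi}^2.
\end{equation}
Moreover, as $c\to\infty$ along any sequence,
\begin{equation}\label{res}
f_c\to f\text{ in }L^2\quad\Longrightarrow\quad
P_c(D)^{-1}f_c\to(1-\Delta)^{-1}f\text{ in }H^1.
\end{equation}
\end{lem}

\begin{proof}
Clearly $T_c\geq0$, and squaring $T_c+\frac{c^2}{2}$ gives \eqref{id}. The
upper bounds in \eqref{bounds} follow. So do the lower bounds, because
$T_1+T_1^2=|\xi|^2\leq T_c+T_c^2\leq P_c^2-1$. Finally, the multipliers
$\jp{\xi}/P_c$ are bounded by $1$, and they tend pointwise to $\jp{\xi}^{-1}$
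since $0\leq|\xi|^2-T_c\leq c^{-2}|\xi|^4$. Dominated convergence gives
\eqref{res}.
\end{proof}

\section{The sharp rate in $H^1$}\label{sec-rate}

Set $w_c=u_c-u_\infty$. By \eqref{id} and \eqref{nonrel},
\[
P_c(D)u_\infty=\cN(u_\infty)-c^{-2}T_c(D)^2u_\infty.
\]
Subtracting this from \eqref{rel} proves \eqref{key}. By \eqref{bounds}, the
last term in \eqref{key} is controlled through
\begin{equation}\label{source}
0<\|T_1(D)^2u_\infty\|_{H^s}\leq\|T_c(D)^2u_\infty\|_{H^s}
\leq\|u_\infty\|_{H^{s+4}}<\infty,\qquad s\in\R.
\end{equation}

\begin{prop}[Upper bound]\label{upper}
For all $c\geq1$, we have $\|w_c\|_{H^1}\lesssim c^{-2}$.
\end{prop}

The proof uses the linearization of $\cN$ at $u_\infty$,
\[
\cN'(u_\infty)v=
\begin{cases}
(p-1)u_\infty^{p-2}v&\text{(NLS)},\\
\big(|x|^{-1}*u_\infty^2\big)v+2\big(|x|^{-1}*(u_\infty v)\big)u_\infty&\text{(NLH)}.
\end{cases}
\]
This operator is compact from $H^1_r$ to $L^2$. For $n=2,3$, that follows from
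\eqref{ML2} and the compactness of the embedding $H^1_r\hookrightarrow L^q$
\cite{St}. For $n=1$, it follows from Rellich's theorem, as $u_\infty$ is
bounded and vanishes at infinity. We also need the following known fact, due to
Kwong \cite{Kw} for NLS (see \cite[Lemma 2.1]{CGNT}) and to Lenzmann
\cite[Proposition 2]{Le} for NLH.

\begin{lem}[Non-degeneracy]\label{nondeg}
If $z\in H^2_r$ and $(1-\Delta)z=\cN'(u_\infty)z$, then $z=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{upper}]
Suppose that $c^2\|w_c\|_{H^1}\to\infty$ along a sequence of ground states. By
Theorem \ref{qual}, $w_c$ is bounded in $H^1$. Hence $c\to\infty$, and
therefore $w_c\to0$ in $H^1$. Put $z_c=w_c/\|w_c\|_{H^1}$ and pass to a
subsequence with $z_c\rightharpoonup z$ in $H^1_r$.

The remainder $\cN(u_c)-\cN(u_\infty)-\cN'(u_\infty)w_c$ is a sum of values of
$\cM$ with at least two entries equal to $w_c$ and the others equal to
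$u_\infty$. By \eqref{ML2}, it is $O(\|w_c\|_{H^1}^2)$ in $L^2$. Dividing
\eqref{key} by $\|w_c\|_{H^1}$ and using \eqref{source} and the compactness of
$\cN'(u_\infty)$, we find that, in $L^2$,
\[
P_c(D)z_c=\cN'(u_\infty)z_c+O\big(\|w_c\|_{H^1}\big)
+O\Big(\frac{1}{c^2\|w_c\|_{H^1}}\Big)\longrightarrow\cN'(u_\infty)z.
\]
By \eqref{res}, $z_c\to(1-\Delta)^{-1}\cN'(u_\infty)z$ strongly in $H^1$. Thus
$\|z\|_{H^1}=1$ and $z=(1-\Delta)^{-1}\cN'(u_\infty)z\in H^2_r$, which
contradicts Lemma \ref{nondeg}.
\end{proof}

\begin{prop}[Lower bound]\label{lower}
For all $c\geq1$, we have $\|w_c\|_{H^{1/2}}\gtrsim c^{-2}$.
\end{prop}

\begin{proof}
Take $H^{-2}$ norms in \eqref{key}. Since $P_c\leq\jp{\xi}^2$ and $u_c$ is
bounded in $H^{1/2}$, \eqref{source} and \eqref{lip} give
\[
c^{-2}\|T_1(D)^2u_\infty\|_{H^{-2}}
\leq\|w_c\|_{L^2}+\|\cN(u_c)-\cN(u_\infty)\|_{L^2}
\lesssim\|w_c\|_{H^{1/2}}.\qedhere
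\]
\end{proof}

\section{From $H^1$ to higher Sobolev norms}\label{sec-high}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\|w_c\|_{H^s}\lesssim c^{-2}$ for some $s\geq1$. Then
$u_c=u_\infty+w_c$ is bounded in $H^s$. Using $P_c\geq\jp{\xi}$, and then
\eqref{key}, \eqref{lip} and \eqref{source}, we obtain
\[
\|w_c\|_{H^{s+1/2}}\leq\|P_c(D)w_c\|_{H^{s-1/2}}
\lesssim\|w_c\|_{H^s}+c^{-2}\lesssim c^{-2}.
\]
Proposition \ref{upper} starts this induction at $s=1$. Since the $H^s$ norm
increases with $s$, the upper bound holds for every $s$, and in particular
$u_c\in H^s$. The lower bound for every $s\geq\frac12$ follows from
Proposition \ref{lower}.
\end{proof}

\appendix

\section{Proof of the $H^1$ convergence}\label{app}

Let $v^*$ be the symmetric decreasing rearrangement of $|v|$. We use Riesz's
inequality with its case of equality \cite[Theorems 3.7 and 3.9]{LL}: if $v\geq0$
and the kernel $g>0$ is radial and strictly decreasing to $0$, then
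$\int(g*v)v\leq\int(g*v^*)v^*$, and when both sides are finite and nonzero,
equality forces $v$ to be a translate of $v^*$. We also use the following fact.
\begin{itemize}
\item[(C)] A sequence of symmetric decreasing functions that is bounded in
$L^2\cap L^b$, $2<b<\infty$, has a subsequence converging in $L^r$ for all
$2<r<b$.
\end{itemize}
Indeed, Helly's theorem gives a subsequence converging almost everywhere, and
it is dominated by $C\min\{|x|^{-n/2},|x|^{-n/b}\}\in L^r$.

\begin{lem}[Monotonicity and energy bound]\label{var}
For $c\geq1$, we have $u_c=u_c^*$ and
$\|u_c\|_{H^{1/2}}\leq\|u_\infty\|_{H^1}$.
\end{lem}

\begin{proof}
For real $v\in H^{1/2}\setminus\{0\}$, put
\[
E(v)=\int\big(P_c(D)v\big)v\,dx,\qquad G(v)=\int\cN(v)v\,dx,\qquad
J(v)=\frac{E(v)}{G(v)^{2/p}}.
\]
The formula
$\sqrt\lambda=\frac{1}{2\sqrt\pi}\int_0^\infty(1-e^{-t\lambda})t^{-3/2}dt$,
applied to $\lambda=|\xi|^2+\frac{c^2}{4}$ and $\lambda=\frac{c^2}{4}$, gives
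\[
E(v)=\|v\|_{L^2}^2+\frac{c}{2\sqrt\pi}\int_0^\infty
\Big(\|v\|_{L^2}^2-\int(e^{t\Delta}v)v\,dx\Big)e^{-c^2t/4}\,\frac{dt}{t^{3/2}}.
\]
By Riesz's inequality for the heat kernel, $E(v^*)\leq E(v)$, and for $v\geq0$
equality forces $v$ to be a translate of $v^*$. Also $G(v^*)\geq G(v)$, by
equimeasurability for NLS and by Riesz's inequality for NLH.

Hence $J$ has a symmetric decreasing minimizing sequence with $G=1$, which is
bounded in $H^{1/2}$ by \eqref{bounds}. The functional $G$ is continuous on
$L^r$, where $r=p$ for NLS and $r=\frac{12}{5}$ for NLH, and
$2<r<\frac{2n}{n-1}$. By (C), the Sobolev embedding and the weak lower
semicontinuity of $E$, the infimum of $J$ is attained. A positive multiple of a
minimizer solves \eqref{rel}. Every nonzero solution has $E=G$, so that
$E=J^{p/(p-2)}$ and $I_c=(\frac12-\frac1p)J^{p/(p-2)}$. Therefore the ground
state $u_c$ minimizes $J$.

It follows that $E(u_c^*)=E(u_c)$. So $u_c$ is a translate of $u_c^*$, and
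equals $u_c^*$ because it is radial. Finally, \eqref{bounds} and \eqref{nonrel}
give $E(u_\infty)\leq\|u_\infty\|_{H^1}^2=G(u_\infty)$, whence
\[
\|u_c\|_{H^{1/2}}^2\leq E(u_c)=J(u_c)^{\frac{p}{p-2}}
\leq J(u_\infty)^{\frac{p}{p-2}}\leq\|u_\infty\|_{H^1}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{qual}]
By \eqref{bounds}, \eqref{ML2} and Lemma \ref{var},
\[
\|u_c\|_{L^q}\lesssim\|u_c\|_{H^1}\leq\|\cN(u_c)\|_{L^2}
\lesssim\|u_c\|_{L^q}^k\lesssim\|u_c\|_{H^{1/2}}^k\lesssim1.
\]
Thus $u_c$ is bounded in $H^1\hookrightarrow L^2\cap L^{2q}$, and
$\|u_c\|_{L^q}\gtrsim1$ because $k>1$. By (C), any sequence $c\to\infty$ has a
subsequence along which $u_c\to u$ in $L^q$, with $u$ radial, nonnegative and
nonzero. Then $\cN(u_c)\to\cN(u)$ in $L^2$ by \eqref{ML2}, and \eqref{res}
yields $u_c\to(1-\Delta)^{-1}\cN(u)$ in $H^1$. So $u=(1-\Delta)^{-1}\cN(u)$ is
a radial $H^1$ solution of \eqref{nonrel}. It is positive, since
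$(1-\Delta)^{-1}$ has a positive kernel. By uniqueness, $u=u_\infty$.
\end{proof}

\end{document}
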